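\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Minimal submanifolds through the center of a cube]{The least area of a minimal submanifold through the center of a cube}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove that a $k$-dimensional minimal submanifold which contains the center of the cube $[-1,1]^n$, and has no boundary inside the cube, has area at least $|B^k| \, (k/(2 \log 2k))^{k/2}$. Area-minimizing examples show that this is sharp up to a factor $(1+o(1))^k$ in every positive codimension. Hence Vaaler's bound $2^k$ for flat sections does not extend to minimal submanifolds. We also find the asymptotics of the least area of a minimal hypersurface through a prescribed point in any convex body of large Dvoretzky dimension.
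\end{abstract}
\maketitle

\section{Introduction}

This note asks how small a minimal submanifold in a convex body can be if it has to contain a given point. We place that point at the origin. Let $K \subset \mathbb{R}^n$ be a convex body with the origin in its interior, and let $k \geq 2$. We call a smooth $k$-dimensional minimal submanifold of the interior of $K$ \emph{admissible} if it is relatively closed, has no boundary, and contains the origin. Let $A_k(K)$ denote the infimum of the areas of all admissible submanifolds, and let $|B^k|$ denote the volume of the unit ball in $\mathbb{R}^k$. In a ball, the infimum is attained by a flat section:

\begin{theorem}[Brendle and Hung \cite{Brendle-Hung}]
\label{ball}
If $K$ is a unit ball whose center has distance $d<1$ from the origin and $k<n$, then $A_k(K) = |B^k| \, (1-d^2)^{\frac{k}{2}}$.
\end{theorem}

Special cases are due to Alexander and Osserman \cite{Alexander-Osserman} and to Alexander, Hoffman, and Osserman \cite{Alexander-Hoffman-Osserman}. Zhu \cite{Zhu} found a monotonicity formula behind Theorem \ref{ball}. Naff and Zhu \cite{Naff-Zhu} extended the result to hyperbolic balls and to certain spherical ones.

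The corresponding question for the cube $Q^n = [-1,1]^n$ goes back to 1974, when Katsnel'son and Ronkin \cite{Katsnelson-Ronkin} studied it for analytic sets and obtained the sharp bound in $\mathbb{C}^2$. The problem of comparing minimal surfaces through the center of a symmetric convex body with flat sections is discussed by Dao and Fomenko \cite{Dao-Fomenko}; see L\^e \cite{Le} and Zeinstra \cite{Zeinstra} for work on two-dimensional surfaces. In 1979, Vaaler \cite{Vaaler} proved that every flat $k$-dimensional section through the center of $Q^n$ has area at least $2^k$ (see also \cite{Karasev}). Klartag \cite{Klartag} showed that the same bound holds for some fiber of every continuous map from $Q^n$ to $\mathbb{R}^{n-k}$. For minimal submanifolds of arbitrary dimension, we know of no earlier estimate beyond $|B^k| \leq A_k(Q^n) \leq 2^k$, where the lower bound comes from the inscribed ball.

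We show that neither of these two bounds has the right order, and we determine the correct one:

\begin{theorem}
\label{cube}
For all $2 \leq k < n$, we have
\[A_k(Q^n) \geq |B^k| \, \Big ( \frac{k}{2 \log 2k} \Big )^{\frac{k}{2}}.\]
Moreover,
\[A_k(Q^n)^{\frac{1}{k}} = (1+o(1)) \, \sqrt{\frac{\pi e}{\log k}}\]
as $k \to \infty$, uniformly in $n>k$. The same is true if the infimum is restricted to area-minimizing submanifolds. In particular, $A_k(Q^n) < 2^k$ whenever $k$ is sufficiently large and $n>k$.
\end{theorem}

This is an instance of a general phenomenon. Let $\|x\| = \inf \{t>0: x \in tK\}$ be the gauge of $K$, which need not be symmetric. Let $G$ be a standard Gaussian vector in $\mathbb{R}^n$, and put
\[\ell = \ell(K) = \mathbb{E} \, \|G\|, \qquad b = b(K) = \max_{|x|=1} \|x\|.\]

\begin{theorem}
\label{lower}
If $b < \ell/9$ and $2 \leq k \leq n$, then
\[A_k(K) \geq |B^k| \, \Big ( \Big ( 1 - \frac{9b}{\ell} \Big ) \, \frac{k}{\ell^2} \Big )^{\frac{k}{2}}.\]
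\end{theorem}

\begin{theorem}
\label{upper}
There are absolute constants $c,C>0$ with the following property. If $b \leq c \, \ell$ and $k=n-1$, then $K$ contains an admissible area-minimizing hypersurface $\Sigma$ such that
\[|\Sigma| \leq |B^k| \, \Big ( \Big ( 1 + \frac{Cb}{\ell} \Big ) \, \frac{k}{\ell^2} \Big )^{\frac{k}{2}}.\]
\end{theorem}

The number $\ell^2/b^2$ is known as the Dvoretzky dimension of $K$. By Milman's theorem \cite{Milman}, most sections of a symmetric body by subspaces of much smaller dimension are nearly round balls of radius $\sqrt{n}/\ell$. Theorems \ref{lower} and \ref{upper} say that the same radius governs minimal submanifolds of codimension one. Flat hyperplane sections can be far larger:

\begin{corollary}
\label{lp}
Let $B_p^n$ be the unit ball of $\ell_p^n$, where $1 \leq p < \infty$ and $p \neq 2$. There is a number $\theta_p<1$ such that $A_{n-1}(B_p^n) \leq \theta_p^{n-1} \, |B_p^n \cap H|$ for all sufficiently large $n$ and all hyperplanes $H$ through the origin.
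\end{corollary}

Some restriction on $b/\ell$ is needed in Theorem \ref{upper}. Indeed, in Theorem \ref{ball} we have $\sqrt{2\pi} \, \ell \geq b = 1/(1-d)$, so that $\ell \, A_k(K)^{1/k} \to \infty$ as $d \to 1$. Our results are sharp only in the asymptotic sense stated above. We do not determine $A_k(Q^n)$ for a fixed $k$, nor the first dimension in which the bound $2^k$ fails.

The lower bounds rest on the idea of Brendle and Hung. They test the minimality of $\Sigma$ against a non-gradient vector field which has a pole at the prescribed point, vanishes on the boundary, and has divergence at most $1$ along every $k$-plane. Their field is built from the affine function which agrees with $|x|^2$ on the boundary of the ball. No such affine function exists for other bodies. We observe that their cancellation survives if it is replaced by a function which is $k$-plurisubharmonic in the sense of \cite{Harvey-Lawson}, and we construct a nearly optimal function of this kind. For the upper bound, we solve the minimal surface equation with very large radial boundary data. Gaussian concentration shows that a diffusion on the graph reaches the boundary at about the time $1/\ell^2$. This forces the graph to leave $K$ by the time its horizontal distance from the origin is about $\sqrt{k}/\ell$.

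We will use two standard facts (see \cite{Boucheron-Lugosi-Massart}, Theorems 3.20 and 5.5). If $F$ is Lipschitz with constant $L$, then
\begin{equation}
\label{gauss}
\text{\rm Var} \, F(G) \leq L^2, \qquad \mathbb{E} \, e^{F(G)} \leq e^{\mathbb{E} F(G) + L^2/2}.
\end{equation}
The gauge of $K$ is convex and Lipschitz with constant $b$.

\section{Proof of Theorem \ref{lower}}

Suppose that we are given a number $\lambda>0$ and a positive function $\Psi \in C^2(\mathbb{R}^n)$ such that
\begin{equation}
\label{conditions}
\Psi(0) < 1, \qquad \Psi \geq 1 \text{ on } \partial K, \qquad \sum_{i=1}^k D^2 \Psi(e_i,e_i) \leq 2\lambda \, \Psi.
\end{equation}
The last inequality is required at every point and for every orthonormal $k$-frame $\{e_1,\hdots,e_k\}$. Let
\[q(x) = |x|^2 - \frac{k}{\lambda} \, \log \Psi(x), \qquad s(x) = \frac{q(x)}{|x|^2}.\]
Then $q(0)>0$, and $s \leq 1$ on $\partial K$. Since $D^2 \log \Psi \leq D^2 \Psi/\Psi$, we also have
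\begin{equation}
\label{psh}
\sum_{i=1}^k D^2 q(e_i,e_i) \geq 0.
\end{equation}

Fix $\varepsilon>0$ and a smooth function $\eta: \mathbb{R} \to [0,1]$ which equals $0$ on $(-\infty,1+\varepsilon]$ and $1$ on $[1+2\varepsilon,\infty)$. For $s \geq 1$, we put
\[f(s) = \frac{1}{2} \, s^{\frac{k}{2}} \int_1^s \eta(t) \, t^{-\frac{k}{2}-1} \, dt, \qquad g(s) = \int_1^s \frac{f'(t)}{t} \, dt,\]
and we set $f(s)=g(s)=0$ for $s \leq 1$. These functions are smooth, nonnegative, and nondecreasing, and they satisfy
\begin{equation}
\label{ode}
2s f' = kf + \eta, \qquad s g' = f'.
\end{equation}
The vector field that we use is
\[W(x) = -f(s(x)) \, x - \frac{1}{2} \, g(s(x)) \, \nabla q(x).\]
It is of class $C^1$ on $K \setminus \{0\}$. If one takes $K$ to be a ball and $q$ the affine function described in the introduction, then $W$ tends to the field in \cite{Brendle-Hung} as $\varepsilon \to 0$.

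\begin{lemma}
\label{divergence}
The inequality $\sum_{i=1}^k \langle D_{e_i} W,e_i \rangle \leq 1$ holds on $K \setminus \{0\}$ for all orthonormal $k$-frames.
\end{lemma}

\textbf{Proof.}
Let $P$ be the orthogonal projection onto the span of the frame. We have
\[\nabla s = \frac{\nabla q - 2s \, x}{|x|^2}, \qquad f' \, x + \frac{1}{2} \, g' \, \nabla q = \frac{1}{2} \, g' \, (\nabla q + 2s \, x).\]
The mixed terms in the inner product of the projections of these two vectors cancel. Using (\ref{ode}), we find
\begin{align*}
\sum_{i=1}^k \langle D_{e_i} W,e_i \rangle
&= -kf - \frac{g}{2} \sum_{i=1}^k D^2 q(e_i,e_i) - \frac{g'}{2 |x|^2} \, \big ( |P \nabla q|^2 - 4s^2 \, |Px|^2 \big ) \\
&= \eta - 2s^2 g' \, \frac{|x-Px|^2}{|x|^2} - \frac{g' \, |P \nabla q|^2}{2 |x|^2} - \frac{g}{2} \sum_{i=1}^k D^2 q(e_i,e_i).
\end{align*}
By (\ref{psh}), the right hand side is at most $\eta \leq 1$. \\

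\begin{lemma}
\label{asymptotics}
The field $W$ is zero near $\partial K$. As $x \to 0$,
\[W(x) = -\kappa \, q(0)^{\frac{k}{2}} \, \frac{x}{k \, |x|^k} + o(|x|^{1-k}),\]
where $\kappa \geq (1+2\varepsilon)^{-\frac{k}{2}}$ is a constant.
\end{lemma}

\textbf{Proof.}
Near $\partial K$ we have $s < 1+\varepsilon$, hence $f(s)=g(s)=0$. As $s \to \infty$,
\[k \, s^{-\frac{k}{2}} \, f(s) \to \kappa := \frac{k}{2} \int_1^\infty \eta(t) \, t^{-\frac{k}{2}-1} \, dt \geq (1+2\varepsilon)^{-\frac{k}{2}},\]
while $g(s) = O(s^{\frac{k}{2}-1} \log s)$ by (\ref{ode}). Since $|x|^2 \, s(x) \to q(0)>0$, the expansion follows. \\

\begin{proposition}
\label{criterion}
If $\lambda$ and $\Psi$ satisfy (\ref{conditions}), then
\[A_k(K) \geq |B^k| \, \Big ( \frac{k}{\lambda} \, \log \frac{1}{\Psi(0)} \Big )^{\frac{k}{2}}.\]
\end{proposition}

\textbf{Proof.}
Let $\Sigma$ be admissible, and let $B_r$ be a small ball centered at the origin. The restriction of $W$ to $\Sigma \setminus B_r$ has compact support. As $\Sigma$ is minimal, Lemma \ref{divergence} and the first variation formula give
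\[|\Sigma| \geq \int_{\Sigma \setminus B_r} \text{\rm div}_\Sigma W = \int_{\Sigma \cap \partial B_r} \langle W,\nu \rangle,\]
where $\nu$ is the outward conormal of $\Sigma \setminus B_r$. Because $\Sigma$ is smooth at the origin, we have $\nu = -x/|x| + o(1)$ and $|\Sigma \cap \partial B_r| = (k \, |B^k| + o(1)) \, r^{k-1}$. By Lemma \ref{asymptotics}, the last integral converges to $\kappa \, |B^k| \, q(0)^{\frac{k}{2}}$ as $r \to 0$. It remains to send $\varepsilon \to 0$. \\

To prove Theorem \ref{lower}, we rescale $K$ so that $\ell=1$, and we take $\lambda = 1/b > 9$. Let $\chi(z) = e^{4z}$ for $z \leq 0$ and $\chi(z) = 1+4z$ for $z \geq 0$. This function is positive, increasing, convex, and Lipschitz, and $\chi(z) \leq \min \{e^{4z},4e^z\}$ for all $z$. We define
\[\varphi(x) = \chi \big ( \lambda \, (\|x\|-1) \big ), \qquad \Psi(x) = \int_0^\infty \lambda \, e^{-\lambda t} \; \mathbb{E} \, \varphi(x+\sqrt{t} \, G) \, dt.\]
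Both functions are positive, convex, and Lipschitz. Jensen's inequality gives $\Psi \geq \varphi$, so $\Psi \geq 1$ on $\partial K$. The function $\Psi$ solves the resolvent equation $\frac{1}{2} \, \Delta \Psi = \lambda \, (\Psi-\varphi)$, and is therefore of class $C^2$ by elliptic regularity. By convexity,
\[\sum_{i=1}^k D^2 \Psi(e_i,e_i) \leq \Delta \Psi \leq 2\lambda \, \Psi.\]

It remains to estimate $\Psi(0)$. From (\ref{gauss}), $\lambda b = 1$, and $\sqrt{t}-1 \leq (t-1)/2$, we get
\[\mathbb{E} \, e^{a\lambda (\sqrt{t} \, \|G\|-1)} \leq e^{a\lambda (t-1)/2 + a^2 t/2}\]
for every $a>0$. We use this with $a=4$ for $t \leq 1$, and with $a=1$ for $t \geq 1$. In the second range, $t/2 \leq 1/2 + \lambda (t-1)/4$. Thus
\[e^\lambda \, \Psi(0) \leq e^8 \int_0^1 \lambda \, e^{\lambda (t-1)} \, dt + 4 \sqrt{e} \int_1^\infty \lambda \, e^{-\lambda (t-1)/4} \, dt \leq e^8 + 16 \sqrt{e} \leq e^9.\]
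Consequently, (\ref{conditions}) holds and $\lambda^{-1} \log (1/\Psi(0)) \geq 1-9b$. Theorem \ref{lower} now follows from Proposition \ref{criterion}.

\section{Proof of Theorem \ref{upper}}

We again normalize $\ell=1$, so that $b \leq c$. In this section, $c$ is a sufficiently small absolute constant, and $C$ stands for absolute constants that do not depend on $c$. Since $1 \leq b \; \mathbb{E} \, |G| \leq b \sqrt{n}$, we have
\begin{equation}
\label{dimension}
n \geq b^{-2}.
\end{equation}
In particular, we may assume that $k=n-1 \geq 5$.

The hypersurface will be a graph, and our first task is to choose the vertical direction. The next lemma is a simple case of Gordon's estimate \cite{Gordon}, up to constants. We prove it by the rotation argument of Maurey and Pisier \cite{Pisier}.

\begin{lemma}
\label{direction}
There is a unit vector $v$ such that $\|\pm v\| \geq 1/(8\sqrt{n})$ and such that the orthogonal projection $K'$ of $K$ onto $v^\perp$ satisfies $\ell(K') \geq 1-4b$ and $b(K') \leq b$.
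\end{lemma}

\textbf{Proof.}
For $z \in \mathbb{R}^n$, let
\[m(z) = \mathbb{E} \, \min_\theta \|\cos \theta \, G + \sin \theta \, z\|.\]
Clearly, $m(z) \leq 1$ and $m(z) \leq \|\pm z\|$. Let $\tilde{G}$ be an independent copy of $G$, and let $G_\theta = \cos \theta \, G + \sin \theta \, \tilde{G}$. For each $\theta$, the vectors $G_\theta$ and $\frac{d}{d\theta} G_\theta$ are independent standard Gaussians. The gauge is differentiable almost everywhere, with gradient of length at most $b$. Hence $\mathbb{E} \, \big | \frac{d}{d\theta} \|G_\theta\| \big | \leq b \sqrt{2/\pi}$. The oscillation of a periodic function is at most half of its total variation over a period, so
\[\mathbb{E} \, m(\tilde{G}) \geq 1 - \sqrt{2\pi} \, b \geq 1-3b.\]
As $\mathbb{E} \, |\tilde{G}| \leq \sqrt{n}$, there is a point $z$ with $m(z) - b \, |z|/\sqrt{n} \geq 1-4b$. For this point, $|z| \leq 4\sqrt{n}$ and $\|\pm z\| \geq m(z) \geq 1-4b \geq \frac{1}{2}$. Thus $v = z/|z|$ has the first property.

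The gauge of $K'$, evaluated at the projection of $x$, is $\min_t \|x+tz\|$. This shows that $b(K') \leq b$ and
\[\ell(K') = \mathbb{E} \, \min_t \|G+tz\| \geq \mathbb{E} \, \inf_t \frac{\|G+tz\|}{\sqrt{1+t^2}} \geq m(z) \geq 1-4b,\]
as required. \\

We identify $v^\perp$ with $\mathbb{R}^k$. By approximation, there is a smooth, uniformly convex body $\Omega \subset \mathbb{R}^k$ which contains $K'$ in its interior and satisfies
\[\ell_0 := \ell(\Omega) \geq 1-5b \geq \tfrac{1}{2}.\]
Its gauge $\|\cdot\|_\Omega$ is Lipschitz with constant $b$. Let
\[\psi(t) = \frac{t}{k+t} \quad (t \geq 0),\]
and fix a number $\Lambda$ such that $\Lambda b > \max_{x \in K} |x|$.

The Dirichlet problem for the minimal surface equation has a smooth solution for arbitrary smooth data on a smooth, bounded, mean convex domain \cite{Jenkins-Serrin}. We can therefore find $u \in C^\infty(\Omega)$ such that $u(x) = \Lambda \, \psi(|x|^2)$ on $\partial \Omega$ and
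\[\text{\rm div} \, \omega = 0, \quad \text{where} \quad \omega = \frac{\nabla u}{\sqrt{1+|\nabla u|^2}}.\]
Equivalently, $\text{\rm tr}(S \, D^2 u) = 0$, where $S = I - \omega \otimes \omega$. Observe that $0 < S \leq I$ and $k-1 \leq \text{\rm tr} \, S \leq k$. The next two lemmas use nothing about the size of $\nabla u$, which is why $\Lambda$ may be arbitrarily large.

\begin{lemma}
\label{barrier}
We have $u(x) \geq \Lambda \, \psi(|x|^2)$ for all $x \in \Omega$.
\end{lemma}

\textbf{Proof.}
Since $\psi''(t) = -2\psi'(t)/(k+t)$, the function $h(x) = \psi(|x|^2)$ satisfies
\[\text{\rm tr}(S \, D^2 h) = \psi'(|x|^2) \, \Big ( 2 \, \text{\rm tr} \, S - \frac{8 \, \langle Sx,x \rangle}{k+|x|^2} \Big ) \geq (2k-10) \, \psi'(|x|^2) \geq 0.\]
Now apply the maximum principle to $\Lambda h - u$. \\

\begin{lemma}
\label{center}
We have $u(0) \leq \Lambda \, (\frac{1}{2} + C_1 b)$ for an absolute constant $C_1$.
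\end{lemma}

\textbf{Proof.}
Extend $u$ to a smooth function on $\mathbb{R}^k$ with compact support. This extends $S$ as well. Let $\beta_t$ be a standard Brownian motion in $\mathbb{R}^k$, let $X_t$ solve
\[dX_t = S(X_t)^{\frac{1}{2}} \, d\beta_t, \qquad X_0=0,\]
and let $\sigma$ be the first time at which $X_t$ reaches $\partial \Omega$. By It\^o's formula,
\begin{equation}
\label{moment}
(k-1) \, \mathbb{E}(\sigma \wedge t) \leq \mathbb{E} \, |X_{\sigma \wedge t}|^2 \leq k \, \mathbb{E}(\sigma \wedge t).
\end{equation}
In particular, $\sigma$ is finite almost surely. Moreover, $u(X_{\sigma \wedge t})$ is a bounded martingale, so
\begin{equation}
\label{representation}
u(0) = \Lambda \; \mathbb{E} \, \psi(|X_\sigma|^2).
\end{equation}

The matrix $I-S^{\frac{1}{2}}$ has rank at most one and norm at most one. Therefore $\mathbb{E} \, |\beta_t-X_t|^2 \leq t$. Together with (\ref{gauss}), this shows that the random variable
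\[Z_t = \big | \, \|\beta_t\|_\Omega - \ell_0 \sqrt{t} \, \big | + b \, |\beta_t-X_t|\]
satisfies $\mathbb{E} \, Z_t^2 \leq 4b^2 t$. On the event $\{\sigma>t\}$, we have $1 > \|X_t\|_\Omega \geq \ell_0 \sqrt{t} - Z_t$. Writing $t = \rho^2/\ell_0^2$, we deduce from Chebyshev's inequality that
\[\mathbb{P} \big ( \sigma > \rho^2/\ell_0^2 \big ) \leq \frac{64 \, b^2}{(\rho-1)^2} \quad \text{for } 1 < \rho \leq 2.\]
Let $T = 4/\ell_0^2$. Then $\mathbb{P}(\sigma>T) \leq 64 \, b^2$, and
\begin{align*}
\mathbb{E}(\sigma \wedge T)
&= \frac{1}{\ell_0^2} \int_0^2 2\rho \; \mathbb{P} \big ( \sigma > \rho^2/\ell_0^2 \big ) \, d\rho \\
&\leq \frac{1}{\ell_0^2} \, \Big ( 1 + 4 \int_0^\infty \min \Big \{ 1,\frac{64 \, b^2}{y^2} \Big \} \, dy \Big ) = \frac{1+64b}{\ell_0^2} \leq 1+Cb.
\end{align*}
The function $\psi$ is increasing and concave, with values in $[0,1]$. Hence Jensen's inequality and (\ref{moment}) yield
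\[\mathbb{E} \, \psi(|X_\sigma|^2) \leq \psi \big ( \mathbb{E} \, |X_{\sigma \wedge T}|^2 \big ) + \mathbb{P}(\sigma>T) \leq \frac{1+Cb}{2+Cb} + 64 \, b^2.\]
In view of (\ref{representation}), the lemma follows. \\

We can now finish the proof of Theorem \ref{upper}. Let $\Sigma$ be the intersection of the graph
\[\{x + (u(x)-u(0)) \, v: x \in \Omega\}\]
with the interior of $K$. Since $K'$ lies in the interior of $\Omega$, this hypersurface is admissible. It is area-minimizing, because it is part of a minimal graph over a convex domain.

Define $R>0$ by $\psi(R^2) = \frac{1}{2} + (C_1+1) \, b$. If $c$ is small enough, then
\[k \leq R^2 \leq (1+Cb) \, k \leq 4k.\]
At each point $x \in \Omega$ with $|x| \geq R$, Lemmas \ref{barrier} and \ref{center} give $u(x)-u(0) \geq \Lambda b$. By our choice of $\Lambda$, the corresponding point of the graph is outside $K$. Thus $\Sigma$ lies over the convex set $U = \Omega \cap B_R$.

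The height of $\Sigma$ is also bounded. Indeed, if $x \in U$ and $x+tv \in K$, then Lemma \ref{direction} implies
\[\frac{|t|}{8\sqrt{n}} \leq \|tv\| \leq \|x+tv\| + \|-x\| \leq 1+bR \leq 3\sqrt{n}.\]
So $\Sigma$ lies over the set $U' = \{x \in U: |u(x)-u(0)| < 25n\}$. Let $w$ be the function $u-u(0)$ truncated at the levels $\pm 25n$. We have $\sqrt{1+|\nabla u|^2} \leq 1 + \langle \nabla u,\omega \rangle$, $\text{\rm div} \, \omega = 0$, and $|\omega| \leq 1$. It follows that
\[|\Sigma| \leq \int_{U'} \sqrt{1+|\nabla u|^2} \leq |U| + \int_U \langle \nabla w,\omega \rangle \leq |U| + 25n \, |\partial U|.\]
Since $U$ is a convex subset of $B_R$, its perimeter is at most $k \, |B^k| \, R^{k-1}$. Therefore
\[|\Sigma| \leq 26 \, n^2 \, |B^k| \, R^k.\]
By (\ref{dimension}), we have $(26 \, n^2)^{2/k} \leq 1+C/\sqrt{n} \leq 1+Cb$. Together with $R^2 \leq (1+Cb) \, k$, this establishes Theorem \ref{upper}.

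\section{Proof of Theorem \ref{cube} and Corollary \ref{lp}}

For the cube, an explicit choice of $\Psi$ gives a bound that does not depend on $n$. Let $\mu = 2 \log 2k$, $\lambda = \mu^2/2$, and
\[\Psi(x) = 2e^{-\mu} \, \Big ( k + \sum_{j=1}^n (\cosh \mu x_j - 1) \Big ).\]
Then $\Psi(0) = 1/(2k)$, and $\Psi \geq 2e^{-\mu} \cosh \mu \geq 1$ on $\partial Q^n$. If $P$ is the projection onto the span of an orthonormal $k$-frame, its diagonal entries lie in $[0,1]$ and add up to $k$. Hence
\[\sum_{i=1}^k D^2 \Psi(e_i,e_i) = 2e^{-\mu} \, \mu^2 \, \Big ( k + \sum_{j=1}^n P_{jj} \, (\cosh \mu x_j - 1) \Big ) \leq 2\lambda \, \Psi.\]
As $\lambda^{-1} \log (1/\Psi(0)) = 1/(2 \log 2k)$, Proposition \ref{criterion} gives the first inequality in Theorem \ref{cube}.

In the other direction, $b(Q^{k+1})=1$. The number $\ell(Q^{k+1})$ is the expected maximum of the absolute values of $k+1$ independent standard Gaussians, which is $(1+o(1)) \sqrt{2 \log k}$. For large $k$, Theorem \ref{upper} therefore provides an admissible area-minimizing hypersurface in $Q^{k+1}$ of area at most
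\[|B^k| \, \Big ( \frac{(1+o(1)) \, k}{2 \log k} \Big )^{\frac{k}{2}}.\]
It remains admissible and area-minimizing when we regard $Q^{k+1}$ as a coordinate section of $Q^n$. Since $|B^k|^{1/k} = (1+o(1)) \sqrt{2\pi e/k}$, Theorem \ref{cube} follows. \\

We turn to Corollary \ref{lp}. Let $\gamma_p$ be the $L^p$ norm of a standard Gaussian variable. We have $b(B_p^n) = \max \{1,n^{1/p-1/2}\}$. The law of large numbers gives $\ell(B_p^n) \geq (1-o(1)) \, \gamma_p \, n^{1/p}$. Thus $b/\ell \to 0$, and Theorem \ref{upper} implies
\[A_{n-1}(B_p^n)^{\frac{1}{n-1}} \leq (1+o(1)) \, \sqrt{2\pi e} \; \gamma_p^{-1} \, n^{-\frac{1}{p}}.\]
By the Brunn--Minkowski inequality, $B_p^n \cap H$ is the largest of the sections parallel to $H$. Hence $|B_p^n \cap H| \geq |B_p^n|/(2\sqrt{n})$. From $|B_p^n| = (2 \, \Gamma(1+1/p))^n/\Gamma(1+n/p)$ and Stirling's formula, we obtain
\[|B_p^n \cap H|^{\frac{1}{n-1}} \geq (1-o(1)) \; 2 \, \Gamma(1+1/p) \, (pe)^{\frac{1}{p}} \, n^{-\frac{1}{p}},\]
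uniformly in $H$. Finally, the number
\[\log \frac{2 \, \Gamma(1+1/p) \, (pe)^{1/p} \, \gamma_p}{\sqrt{2\pi e}}\]
is the relative entropy of the standard Gaussian density with respect to the probability density proportional to $\exp(-|t|^p/(p \, \gamma_p^p))$. It is strictly positive for $p \neq 2$, which proves Corollary \ref{lp}. \\

We close by noting that the flat bound for the cube also fails for complex hypersurfaces of large dimension. Consider $V = \{z_{m+1} = z_1^4 + \hdots + z_m^4\} \subset \mathbb{C}^{m+1}$. Over $Q^{2m}$, the area element of this graph is $1 + 16 \sum_j |z_j|^6 \leq 1+128m$. The part of $V$ in $Q^{2m+2}$ lies over the set where $\sum_{j=1}^m \text{\rm Re} \, z_j^4 \geq -1$. The mean of $\text{\rm Re} \, z^4$ over $Q^2$ equals $-\frac{4}{15}$, so by Hoeffding's inequality this set occupies an exponentially small fraction of $Q^{2m}$. Therefore $|V \cap Q^{2m+2}| < 2^{2m}$ for all large $m$.

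\end{document}
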